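# Can 3D light localization be told apart from absorption and fluorescence in "white paint"?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sperling *et al.* showed that diffusion with one fluorescence lifetime reproduces the signatures of light localization once reported in TiO₂ powders. Here we identify a signature that no combination of absorption and delayed re-emission can reproduce. A thick sample is illuminated at one point. Let $A$ be the fraction of photons not recovered in reflection, and $m_2$, $m_4$ the second and fourth moments of the reflected spot. We prove that diffusion implies $U=Am_4/m_2^2\ge 2/3$ for any lifetimes, quantum yields, re-absorption, depth profiles of impurities and detection time window. For arbitrary three-dimensional impurity distributions and surface reflectivities the bound is $2/9$. Both constants are optimal, and the second survives in radiative transfer at small loss. Exponentially localized waves instead give $U\to0$ as absorption vanishes. The test needs no spectral filter and no fitted parameter.

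## I. Introduction

Interference can halt wave diffusion in a disordered medium [1], and Anderson proposed to look for this effect with light in white paint [2]. The search has twice been misled. An exponential decay of static transmission proved compatible with absorption [3]. The time dependent width of the transmission profile (TP), which is independent of uniform absorption, was then introduced [4,5]. Its saturation in TiO₂, together with long tails in the time of flight (ToF) distribution [6], was later traced to fluorescence by Sperling *et al.* [7].

The question remains disputed for dielectrics. Simulations found localization for metallic but not for dielectric spheres [8], whereas a recent simulation reports it for dense dielectric particles [9]. Present experiments reject fluorescence instrumentally. Narrow filters were used in the observation of microwave localization in metal aggregates [10], and interferometry in reflection from TiO₂ [11]. Neither technique removes a delay at the incident frequency, such as storage in a resonant inclusion. Known signatures in reflection are a rounded backscattering cone [12] and a $t^{-2}$ decay [13], but absorption also rounds the cone and alters the decay.

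Reference [7] treats one competing explanation, with a single exponential delay, uniform impurities and no re-absorption. In this article we treat all absorption and delay mechanisms at once. After defining them (sec. II), we solve the model of ref. [7] at long times and find that it imitates even the thickness scaling of localization (sec. III). Section IV proves inequalities that the whole class obeys, and sec. V shows that localization violates them. To our knowledge, no criterion with this property has been given before. The work is analytical and reports no new data.

## II. Methods

### A. Observables

The sample fills $z>0$ and light enters at the lateral position $\boldsymbol\rho=0$. Let $R(\boldsymbol\rho)$ be the disorder averaged density of photons counted on the illuminated face, per photon that entered. The detector may have any efficiency, spectral filter or time window. We define

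$$
A=1-\int R\,d^2\rho,\qquad m_k=\int\rho^kR\,d^2\rho,\qquad U=\frac{A\,m_4}{m_2^2},\tag{1}
$$

and assume $0<m_4<\infty$. Every photon that is not counted contributes to $A$ and is called lost.

### B. Diffusion with arbitrary loss and delay

A photon of color $c$ diffuses with a spatially uniform coefficient $D_c$. At any moment it may be destroyed, or captured and later re-emitted at the same place in any color. One capture yields at most one photon. At the surface it is either reflected or released. All rates and delay distributions may depend on position, time, color and the past history. A finite slab is included provided that no light returns from its other faces.

We follow the photon with the clock $a=\int D_c\,dt$, which runs only while it moves. Delays and color changes then disappear from the trajectory. The position $(\boldsymbol\rho_a,z_a)$ is a Brownian motion with generator $\Delta$, reflected at $z=0$. It starts on the axis $\rho=0$, at a depth with any distribution.

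The history ends at a stopping time $\alpha\le\infty$, that is, by a rule that cannot see the future path. A photon can be counted only if $\alpha<\infty$ and $z_\alpha=0$. The proofs use nothing else about the impurities. The usual boundary condition with extrapolation length $z_0$ is the special case of release at rate $1/z_0$ per unit local time on the surface.

Our tools are Itô's formula and optional stopping: the mean of a bounded submartingale at a stopping time is at least its initial mean [14]. Obtaining sharp inequalities from specially built auxiliary functions is an idea familiar from Burkholder's work [15].

## III. Questioning the transmission signatures

Consider a slab of thickness $L$ with absorption time $\tau_\mathrm a$ and diffusive ToF distribution $I(t)$. A photon that has moved for a time $t'$ has a Gaussian profile of mean square width $4Dt'$. In the model of ref. [7], with capture rate $r_\mathrm{fl}$ and lifetime $\tau_\mathrm{fl}>\tau_\mathrm a$, the delayed signal is

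$$
\frac{r_\mathrm{fl}}{\tau_\mathrm{fl}}\,e^{-t/\tau_\mathrm{fl}}\int_0^t t'\,I(t')\,e^{t'/\tau_\mathrm{fl}}\,dt' .
$$

It outlasts the prompt signal. The TP width therefore tends to $\sigma_\infty^2=-4D\hat I''(s)/\hat I'(s)$ at $s=-1/\tau_\mathrm{fl}$, where $\hat I$ is the Laplace transform.

Neglecting $z_0$ and the transport mean free path $l^*$ against macroscopic lengths, one has $\hat I\propto x/\sinh x$ with $x^2=L^2(s+1/\tau_\mathrm a)/D$. Differentiation gives

$$
\sigma_\infty^2=2LL_\mathrm e\left[2\coth x+\frac1x-\frac{x}{x\coth x-1}\right],\qquad
x=\frac{L}{L_\mathrm e},\qquad L_\mathrm e^2=\frac{D}{\tau_\mathrm a^{-1}-\tau_\mathrm{fl}^{-1}} .\tag{2}
$$

The plateau is independent of the impurity concentration. For the powder R700, the values $D=11.9\ \mathrm{m^2/s}$, $\tau_\mathrm a=0.92$ ns and $\tau_\mathrm{fl}=3.85$ ns of ref. [7] give $L_\mathrm e=0.12$ mm, and $\sigma_\infty=0.49$ mm at $L=1$ mm.

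For thick slabs, eq. (2) becomes $\sigma_\infty^2\simeq2LL_\mathrm e$. The self-consistent theory of localization predicts $\sigma_\infty^2\simeq 2L\xi$, with $\xi$ the localization length [5,10]. The two leading laws coincide, and the derivation of eq. (2) did not require a change of color. This does not show that delays affected ref. [10], where the overshoot of the width seen in ref. [7] was absent. It shows that a plateau and its leading thickness dependence are not sufficient evidence by themselves.

## IV. Bounds for all time delaying diffusion models

### A. Laterally uniform samples

Suppose that the impurities, the surface and the detector act independently of $\boldsymbol\rho$. Their dependence on depth remains arbitrary. We prove that

$$
\boxed{U\ge 2/3 .}\tag{3}
$$

A pressed powder may also have a density gradient, so we prove more. If the diffusion coefficients are $D_c\,d(z)$ with $(\ln d)'\ge-g$, where $g\ge0$, then

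$$
U\ge\frac23\,\frac{1-\epsilon}{1+\epsilon},\qquad \epsilon=1.07\,g\sqrt{m_4/m_2}.\tag{4}
$$

*Reduction to the depth.* In the clock $a=\int D_c\,d(z)\,dt$, the depth has generator $\partial_z^2+(\ln d)'\partial_z$. The lateral Brownian motion is independent of the depth, of $\alpha$ and of the decision to count. At given $\alpha$, the means of $\rho^2$ and $\rho^4$ are thus $4\alpha$ and $32\alpha^2$. With $M_k=\mathbb E[\alpha^k;\text{counted}]$,

$$
m_2=4M_1,\qquad m_4=32M_2 .
$$

We take $\sqrt{3m_4/8m_2}$ as the unit of length. Then $3M_2=M_1$ and $U=\tfrac23A/M_1$.

*Auxiliary function.* Let $E_0=\operatorname{erfc}$ and $E_n(\zeta)=\int_\zeta^\infty E_{n-1}$. These positive functions satisfy [16]

$$
2nE_n=E_{n-2}-2\zeta E_{n-1},\qquad E_n(0)=\frac{1}{2^n\,\Gamma(1+n/2)} .
$$

For $0\le a<1$, put $\tau=1-a$, $\zeta=z/(2\sqrt\tau)$ and

$$
v(a,z)=1-16\,\tau E_2(\zeta)+96\,\tau^2E_4(\zeta).\tag{5}
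$$

It extends continuously to $v(1,z)=1$ and has four properties.

1. $\partial_av+\partial_z^2v=0$, because each $\tau^{n/2}E_n(\zeta)$ solves the heat equation in $(\tau,z)$.
2. $v(a,0)=1-4\tau+3\tau^2=3a^2-2a$.
3. $v\le1$, because $8E_4\le E_2$.
4. $0\le\partial_zv\le K=16/(3\sqrt{3\pi})$.

For the last property, note that $\partial_zv=8\sqrt\tau\,(E_1-6\tau E_3)$ and $6E_3\le E_1$. This derivative solves the heat equation and vanishes at $\tau=0$. On the surface it equals $8(1-\tau)\sqrt{\tau/\pi}\le K$, so the maximum principle gives the upper bound.

*Stopping.* Let $\alpha'=\min(\alpha,1)$. In Itô's formula for $v(a,z_a)$, the surface term is nonnegative and the drift is at least $-gK$. Also $v(0,z)\ge v(0,0)=0$. Since $K\sqrt{3/8}<1.07$, we have $gK\le\epsilon$ in our units. Hence

$$
\mathbb E\,v(\alpha',z_{\alpha'})\ge-\epsilon\,\mathbb E\,\alpha'\ge-\epsilon\,(A+M_1).
$$

A lost photon contributes at most 1 to the left side. A counted photon contributes $3\alpha^2-2\alpha$ if $\alpha\le1$, and $1\le3\alpha^2-2\alpha$ otherwise. Therefore

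$$
A+3M_2-2M_1\ge-\epsilon\,(A+M_1).
$$

With $3M_2=M_1$ this reads $(1+\epsilon)A\ge(1-\epsilon)M_1$, which proves eqs. (3) and (4).

*Optimality.* Take lossless diffusion from a depth $z_\mathrm s\to0$ with release at the first contact, and count photons up to $a=1$. The exit density is $z_\mathrm s\,a^{-3/2}e^{-z_\mathrm s^2/4a}/(2\sqrt\pi)$. To leading order $A=M_1=3M_2=z_\mathrm s/\sqrt\pi$, so $U\to2/3$. Pure diffusion with a time window thus lies on the bound.

### B. Arbitrary impurities and surfaces

We return to uniform $D_c$ and drop lateral uniformity. This admits clustered dyes, absorbers saturated by the beam, a patterned surface reflectivity and a finite field of view. For every model of sec. II B we prove that

$$
\boxed{U\ge2/9 .}\tag{6}
$$

*Auxiliary function.* For a point $\mathbf x=(\boldsymbol\rho,z)$ define

$$
u(\mathbf x)=1-\int\frac{n(\rho')\,d^2\rho'}{|\mathbf x-(\boldsymbol\rho',0)|},\tag{7}
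$$

with $n(\rho)=(8/\pi^2)\,\rho^2\sqrt{1-\rho^2}$ on the unit disk and $n=0$ outside. For $z>0$ this function is bounded and harmonic, with $u\le1$ and $\partial_zu\ge0$. On the surface $\partial_zu=2\pi n$.

We evaluate $u$ on the surface by integrating along lines through $\boldsymbol\rho$, as in Hertz's contact problem [17]. The polar Jacobian cancels the denominator. The line at angle $\theta$ passes at distance $b=\rho\sin\theta$ from the center. For $b<1$ it cuts a chord of half length $h=\sqrt{1-b^2}$ and contributes

$$
\frac8{\pi^2}\int_{-h}^h(b^2+y^2)\sqrt{h^2-y^2}\,dy=\frac{1+2b^2-3b^4}{\pi}.
$$

For $b>1$ it contributes zero, while this polynomial is negative. Integration over $0<\theta<\pi$ gives

$$
u(\boldsymbol\rho,0)\le\tfrac98\rho^4-\rho^2,\tag{8}
$$

with equality for $\rho\le1$. In particular $u(0)=0$, and so $u\ge0$ on the axis.

*Stopping.* Along the path, $u$ is a bounded submartingale. To see this, apply Itô's formula to the smooth function $u(\boldsymbol\rho,z+\eta)$ and let $\eta\downarrow0$. Its initial value is nonnegative. Its final value is at most 1 for a lost photon and obeys eq. (8) for a counted one. Since the unit of length $r$ is arbitrary,

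$$
A+\frac{9m_4}{8r^4}-\frac{m_2}{r^2}\ge0\qquad\text{for all } r>0.\tag{9}
$$

The choice $r^2=9m_4/(4m_2)$ gives eq. (6).

*Optimality.* Cover a lossless sample with a mirror, leaving the unit disk open. Then $u$ is a martingale until exit, and photons that never exit go to infinity, where $u\to1$. Thus $A+\frac98m_4-m_2=u(0,z_\mathrm s)$, which is $o(z_\mathrm s)$ because $n(0)=0$. Photons that hit the opening directly already contribute a positive multiple of $z_\mathrm s$ to $m_2$. As $\frac92Am_4\le(A+\frac98m_4)^2$, we obtain $U\to2/9$.

### C. Beyond the diffusion approximation

Much of the reflected light is scattered only a few times. We therefore extend eq. (6) to scalar radiative transfer.

A photon enters along the normal and flies in straight lines, with direction $\boldsymbol\Omega$ and one of finitely many colors. At spatially uniform rates it is scattered, with any rotation invariant phase function, or captured and re-emitted isotropically. Losses, delays and the probability of specular reflection at the surface remain arbitrary.

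The collision operator $Q$ multiplies spherical harmonics of degree $j=1,2$ by $-1/l_j(c)$. We assume these lengths finite and call the largest $l$. For the incident color $l_1=l^*$. The statement is:

*For every $\eta>0$ there is $A_0>0$, depending only on $\eta$ and $l/l^*$, such that*

$$
U\ge 2/9-\eta\qquad\text{whenever } A\le A_0 .\tag{10}
$$

*Auxiliary function.* We use the corrector method of transport theory [18], with a unit of length $r\gg l$. Let $\bar u$ have the form (7), with any smooth, radial, compactly supported density $\bar n\ge0$ normalized by $\bar u(0)=0$. It is smooth up to the surface. Fix $0<\delta\le1$ and set

$$
G=\frac12\left(1-\frac{\arctan|\mathbf x|}{|\mathbf x|}\right),\qquad H=1-\frac1{|\mathbf x+\mathbf e_z|},\qquad f=\bar u+\delta G+Bl^2H,
$$

$$
F=f+l_1\,\boldsymbol\Omega\cdot\nabla f+l_1l_2\,Pf,\qquad P=(\boldsymbol\Omega\cdot\nabla)^2-\tfrac13\Delta .
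$$

The constant $B$ is fixed below. It and the constants $C$ depend only on $\bar n$ and $\delta$.

*In the bulk,* $\Delta f=\delta(1+|\mathbf x|^2)^{-2}$, and the third derivatives of $f$ are bounded by $C(1+|\mathbf x|^2)^{-2}$. For small $l$ it follows that

$$
(\boldsymbol\Omega\cdot\nabla+Q)F=\tfrac13l_1\Delta f+l_1l_2\,\boldsymbol\Omega\cdot\nabla Pf\ge0 .
$$

*At a reflection,* $\Omega_z$ changes from $-\mu$ to $\mu>0$, and $F$ jumps by

$$
2\mu l_1\left(\partial_zf+2l_2\,\boldsymbol\Omega_\parallel\cdot\nabla\partial_zf\right),\qquad \partial_zf=2\pi\bar n+Bl^2(1+\rho^2)^{-3/2}.
$$

Taylor's formula and $\bar n\ge0$ imply $|\nabla\bar n|^2\le C\bar n$. Hence $\bar n-2l|\nabla\bar n|$ is at least $-Cl^2$ on the support of $\bar n$, and vanishes elsewhere. For $l\le1/6$, the term in $B$ adds at least $\frac12Bl^2(1+\rho^2)^{-3/2}$ to the bracket. A sufficiently large $B$ makes every jump nonnegative. Thus $F$ is a bounded submartingale in the path length.

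*Stopping.* Initially $F\ge2\pi\bar n(0)\,l^*-Cl^2$. For small $l$, $F\le1+\delta$ everywhere. At an exit we have $\Omega_z\partial_zf\le0$, $G\le\rho^2/6$ and $|\nabla_\parallel f|\le C\rho$. Since $Cl\rho\le\delta\rho^2/2+C^2l^2/(2\delta)$, this gives $F\le\bar u+\delta\rho^2+Cl^2$. Restoring units, for all $r\ge Cl$,

$$
(1+\delta)A+\int\bar u(\boldsymbol\rho/r,0)\,R\,d^2\rho+\frac{\delta m_2+Cl^2}{r^2}\ge\frac{2\pi\bar n(0)\,l^*}{r}.\tag{11}
$$

We apply this twice. First take $\delta=1$ and any density with $\bar n(0)>0$, and use $\bar u(\boldsymbol\rho,0)\le C\rho^2$. Whenever $A\le\pi\bar n(0)l^*/(2r)$, eq. (11) gives $m_2+l^2\ge l^*r/C$. As $r$ can be arbitrarily large, $m_2/l^2\to\infty$ when $A\to0$, uniformly at fixed $l/l^*$.

Next, let $\bar u$ be the average of $u(\lambda\mathbf x)$ from sec. IV B over a smooth distribution of $\lambda>0$ with $1\le\lambda^4\le1+\delta$. This smooths the edge of the density. By eq. (8), $\bar u(\boldsymbol\rho,0)\le\frac98(1+\delta)\rho^4-\rho^2$. For small $A$ the first step gives $Cl^2\le\delta m_2$, so

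$$
(1+\delta)\left(A+\frac{9m_4}{8r^4}\right)\ge(1-2\delta)\frac{m_2}{r^2}.
$$

The choice $r^2=9m_4/(4m_2)$ is allowed, because $m_4\ge m_2^2$ and $m_2\gg l^2$. It yields $U\ge\frac29(1-5\delta)/(1+\delta)$, which proves eq. (10).

## V. Signs of localization

### A. Exponentially localized waves

Consider a monochromatic wave of unit incident flux and a uniform absorption time $\tau_\mathrm a$. Divide the sample into cells. Let $W_{\mathbf x}$ be the energy stored in a cell and $R_{\mathbf x}$ the flux reflected from a surface cell. In each realization, energy conservation reads

$$
\sum R_{\mathbf x}+\sum W_{\mathbf x}/\tau_\mathrm a=1 .
$$

We take localization to mean that, for some $0<\gamma<1$,

$$
\langle R_{\mathbf x}^\gamma\rangle,\ \langle W_{\mathbf x}^\gamma\rangle\le Ce^{-|\mathbf x|/\xi}
$$

uniformly in $\tau_\mathrm a$. This is the fractional moment form of localization introduced by Aizenman and Molchanov for the Anderson model [19]. Here it is the hypothesis being tested.

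Each term of the energy balance lies in $[0,1]$, so it is bounded by its own $\gamma$-th power. Averaging and summing gives $A\le C'\tau_\mathrm a^{-\gamma}$ and $m_4\le C'$. Provided that some light leaves away from the entrance cell, so that $m_2$ stays bounded away from zero,

$$
U=O(\tau_\mathrm a^{-\gamma})\to0 .\tag{12}
$$

At sufficiently weak absorption, localization therefore violates eqs. (3), (6) and (10).

### B. How weak the absorption must be

To obtain numbers, we use the static profiles $D(0)\,d(z)$ of the self-consistent theory [5,12]. We keep them fixed when absorption is added. This is a model assumption, used only in this subsection.

For a source at the surface, the Fourier transform of $R$ is $1/[1+z_0\Lambda(q^2)]$, where

$$
\Lambda(q^2)=\min_{\Phi(0)=1}\int_0^\infty\left[d\,(\Phi'^2+q^2\Phi^2)+\Phi^2/L_\mathrm a^2\right]dz,\qquad L_\mathrm a^2=D(0)\tau_\mathrm a .\tag{13}
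$$

The same transform equals $1-A-m_2q^2/4+m_4q^4/64-\dots$ Up to corrections of order $A$, comparison gives

$$
U=2\Lambda|\Lambda''|/\Lambda'^2,\tag{14}
$$

with derivatives taken in $q^2$ at $q=0$.

As a minimum of affine functions, $\Lambda$ is concave. Let $\Phi$ be the minimizer at $q=0$ and $J(z)=\int_z^\infty d\,\Phi\,dz'$. Inserting $\Phi+q^2\varphi$, with $\varphi(0)=0$, gives a coefficient of $q^4$ of at least $\int(d\,\varphi'^2+2J\varphi')\,dz$. Completing the square, we find

$$
\Lambda'=\int d\,\Phi^2\,dz,\qquad|\Lambda''|\le2\int \frac{J^2}{d}\,dz .\tag{15}
$$

*Diffusion.* For $d=1$ we have $\Lambda=\sqrt{q^2+L_\mathrm a^{-2}}$ and $U=2$. Delays drop out of a stationary, unfiltered measurement. The model of ref. [7] thus predicts $U\simeq2$ for a thick R700 sample.

*Localization.* Take $d=e^{-2z/\xi}$. Without absorption, $\Lambda=\sqrt{q^2+\xi^{-2}}-1/\xi$ [12]. For $L_\mathrm a=\xi$, the diffusive expression differs from this by a constant, which only rescales $z_0$ and the normalization of $R$. The shape of the stationary spot alone therefore cannot separate the two cases, and the factor $A$ in $U$ is essential.

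Now add absorption and set $\xi=1$. The minimizer is $\Phi\propto e^zK_1(e^z/L_\mathrm a)$, with $K_\nu$ the modified Bessel functions, so

$$
\Lambda(0)=\beta=\frac{K_0(1/L_\mathrm a)}{L_\mathrm aK_1(1/L_\mathrm a)} .
$$

Since $0\le\Phi\le1$, eq. (15) gives $|\Lambda''|\le1/4$. Absorption only increases $\Lambda$, so concavity implies $\beta+(\nu^2-1)\Lambda'\ge\nu-1$ for every $\nu>1$. The choice $\nu=1+\beta+\sqrt{\beta^2+2\beta}$ gives $\Lambda'\ge1/(2\nu)$, and

$$
U\le2\beta\left(1+\beta+\sqrt{\beta^2+2\beta}\right)^2 .\tag{16}
$$

For $L_\mathrm a=4\xi$, $\beta=0.103$ and $U\le0.51$, which violates eq. (3). For $L_\mathrm a=6\xi$, $\beta=0.0554$ and $U\le0.216$, which also violates eq. (6).

*Mobility edge.* Take $d=z_c/(z+z_c)$ and $\kappa=(z_cL_\mathrm a^2)^{-1/3}$. The minimizer is $\Phi\propto\mathrm{Ai}'[\kappa(z+z_c)]$. For $\kappa z_c\to0$ this gives $\Lambda=O(\kappa^2z_c)$, while eq. (15) gives $\Lambda'\simeq z_c\ln(1/\kappa z_c)$ and $|\Lambda''|=O(z_c/\kappa^2)$. Hence $U=O[1/\ln^2(L_\mathrm a/z_c)]$. Critical transport also violates the bounds, but here $m_2$ diverges as absorption vanishes, whereas it stays finite for localized waves.

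## VI. Conclusion

The fluorescence model of Sperling *et al.* reproduces both the saturation of the transmitted width and its leading thickness scaling. In reflection, such imitation has a sharp limit. With uniform diffusion, no absorption or delay mechanism brings $U$ below $2/3$ in a laterally uniform sample, or below $2/9$ in any sample. Localization drives $U$ to zero, and in the model of sec. V B an absorption length of four localization lengths suffices for a violation.

The test requires an absolute photon budget, although an upper bound on $A$ is enough. Undetected photons only count as lost and cannot cause a false violation. The beam size must be corrected for. In a laterally uniform sample, a round beam with moments $b_2$ and $b_4$ adds $(1-A)b_2$ to $m_2$ and $4m_2b_2+(1-A)b_4$ to $m_4$.

The bounds do not cover gain, guided surface waves or a reflecting back face. A violation shows that uniform diffusion has failed, which can also happen at the mobility edge or through a structural gradient. Equation (4) states how large that gradient would have to be, so it can be checked independently.

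Whether any white paint localizes light is not decided here. A sample with $U<2/9$ at small $A$, however, could not be explained by adding absorbers or fluorophores to a diffusion model, whatever their nature.
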